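\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\cE{\mathcal{E}}
\newcommand\cK{\mathcal{K}}
\newcommand\cR{\mathcal{R}}
\newcommand\cW{\mathcal{W}}
\newcommand\loc{{\rm loc}}
\newcommand\osc{\operatorname{osc}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Equations with almost rigid drift]{On elliptic and parabolic
equations with locally almost rigid drift in unweighted Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the unique solvability in $W^2_p(\bR^d)$, $1<p<\infty$, of
nondivergence elliptic equations with VMO leading coefficients whose
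drift stays, on all unit balls, at a bounded distance from the
infinitesimal rigid motions. For $p<d$ the distance is measured in the
critical space $L_d$ and need not be small. For $p>d$ ours is the
weakest sufficient condition that is convex and invariant under
isometries and change of sign. We also prove a parabolic version, in
which, as an example shows, smallness cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the equations $Lu-\lambda u=f$ and
$\partial_tu+Lu-\lambda u=f$ in the whole space, where
$$
L=a^{ij}D_{ij}+b^iD_i-c,
$$
the matrix $a$ is uniformly elliptic and close to VMO, and the drift
$b$ may be both locally unbounded and growing. The solution and its two
spatial derivatives are required to be in $L_p$ with respect to
Lebesgue measure.

Krylov \cite{Kr09} proved the unique solvability for large $\lambda$
when, for some $\alpha\in(0,1]$ and a sufficiently small $\gamma$,
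\begin{equation}\label{K}
\sup_x\,\alpha^{-d}\int_{B_\alpha(x)}\int_{B_\alpha(x)}
|b(y)-b(z)|^q\,dydz\le\gamma .
\end{equation}
Here $q=d\vee p$ if $p\ne d$, and $q>d$ if $p=d$. Condition \eqref{K}
compares $b$ with constants and so allows only linear growth. For $p<d$
it is scale invariant, and the smallness of $\gamma$ is a real
restriction. We show that in the elliptic case it is enough to have
\begin{equation}\label{ours}
\sup_x\ \inf_{v\in\bR^d,\ A^*=-A}\ \int_{B_1(x)}|b(y)-v-Ay|^q\,dy<\infty,
\end{equation}
and that the estimates depend on $b$ only through a bound for this
quantity. Such drifts may grow like $|x|\log|x|$. For $p<d$ they may
contain concentrations of arbitrarily large fixed $L_d$-norm at
arbitrarily small scales, so that the drift term is not a small
perturbation.

There is also a converse. Suppose that the theory holds uniformly over a
closed convex class of drifts which is invariant under isometries and
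change of sign, as the class \eqref{K} is. If $p>d$, then
\eqref{ours} holds uniformly over that class. For $p\le d$ we prove
only that the mollified drifts satisfy \eqref{ours}; the exact condition
on the local singularities remains open in this range. However, for
$p<d$ our result is sharp in the Lorentz scale: it holds in $L_{d,m}$
for all $m<\infty$ and fails for $m=\infty$.

The earlier work closest to ours goes in two directions. For regular
coefficients, Lipschitz drifts are treated in \cite{MPV}, and drifts
growing like $|x|\log|x|$ by Pr\"uss, Rhandi, and Schnaubelt \cite{PR}.
For the Laplacian, the condition in \cite{PR} amounts to the boundedness
of the symmetric part of $Db$, which implies \eqref{ours}. For variable
$a$ it couples $b$ with the derivatives of $a$, and we do not claim to
cover that case. Nor do we consider drifts compensated by a growing $c$,
as in \cite{CF}, \cite{MP}.

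The second direction is that of critical drifts without growth. In
\cite{Kr21} the drift is in $L_d(\bR^d)$, and the constants depend on a
level above which the $L_d$-norm of $b$ is small. In \cite{Kr22} a
Morrey norm is small. In \cite{KPT} the drift is the sum of a field
whose divergence has a sign and a field which is small in $L_{d,\infty}$
on small balls. Bounds depending only on $\|b\|_{L_d}$ are known for
energy solutions of divergence form equations \cite{BM} and in the
Harnack inequality \cite{Sa}. We do not know of an earlier
$W^2_p$-estimate of this kind in the whole range $1<p<d$.

We remove the regular part of the drift by a change of variables along
its flow, a device known for Lipschitz drifts (see \cite{MPV}). The
critical part is handled by a refined Sobolev inequality of the type
found in \cite{GMO}, \cite{PP}, together with a blow-up argument and a
Liouville theorem, in the spirit of \cite{Si}. The main difficulty there
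is that the rigid fields need not stay bounded under the blow-up.

We use the following notation. By $\bS_\delta$ we denote the set of
symmetric matrices with eigenvalues in $[\delta,\delta^{-1}]$, and by
$\cR$ the space of \emph{rigid fields} $r(x)=v+Ax$, $A^*=-A$. We set
$\cE b=(Db+(Db)^*)/2$ and use operator norms for matrices. The norms in
$L_p=L_p(\bR^d)$ and in the Lorentz space $L_{s,m}$ are $\|\cdot\|_p$ and
$\|\cdot\|_{s,m}$. Further, $p'=p/(p-1)$, $p^*=pd/(d-p)$,
$(f,g)=\int fg\,dx$, $(f)_B$ is the mean of $f$ over $B$, and
$$
\osc(a,B)=|B|^{-2}\int_B\int_B|a(x)-a(y)|\,dxdy .
$$
Fix a radial probability density $\nu\in C_0^\infty(B_{1/5})$, write
$\nu_\rho=\rho^{-d}\nu(\cdot/\rho)$, and put
$\psi=\nu*\nu_{1/2}*\nu_{1/4}*\cdots$. Then $\psi\in C_0^\infty(B_{1/2})$
is a radial probability density, $\psi=\nu*\psi_{1/2}$, and convolution
with $\psi_\rho$ preserves affine functions.

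The results are stated in Sections \ref{s2} and \ref{s3}. After the
preparations of Section \ref{s4}, the parabolic theorem is proved in
Section \ref{s5}, the elliptic one in Sections \ref{s6} and \ref{s7},
and the converse in Section \ref{s8}. Section \ref{s9} contains two
examples.

\section{Main results for the elliptic case}\label{s2}

Fix $p\in(1,\infty)$ and $\delta\in(0,1]$. Let $X=L_p$ if $p>d$. Let
$X=L_q$ with a fixed $q\in(d,\infty)$ if $p=d$. Let $X=L_{d,m}$ with a
fixed $m\in[d,\infty)$ if $p<d$; recall that $L_{d,d}=L_d$. Set
$$
[b]_X=\sup_{x\in\bR^d}\ \inf_{r\in\cR}\|(b-r)I_{B_1(x)}\|_X .
$$
All coefficients are assumed to be measurable.

\begin{assumption}[$\gamma_a$]\label{Ae}
The function $a$ is $\bS_\delta$-valued, and there is $\eps_0>0$ such
that $\osc(a,B)\le\gamma_a$ for all balls $B$ of radius at most $\eps_0$.
\end{assumption}

\begin{assumption}[$\gamma_b$]\label{Be}
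There are $K,K_1<\infty$ such that $b=b'+b''$, where $[b']_X\le K$ and
\begin{equation}\label{rel}
\|b''\cdot Du-cu\|_p\le\gamma_b\|D^2u\|_p+K_1\|u\|_p
\quad\text{for all }u\in W^2_p .
\end{equation}
\end{assumption}

No smallness is imposed on $K$. The main case is $b''=0$ with bounded
$c$, in which \eqref{rel} holds with $\gamma_b=0$.

\begin{theorem}\label{TE}
There are constants $\gamma_a,\gamma_b,N>0$, depending only on
$d,p,\delta,X,K$, and $\lambda_0>0$, depending also on $\eps_0,K_1$,
such that the following is true under Assumptions \ref{Ae} and \ref{Be}.
If $\lambda\ge\lambda_0$, then for all $u\in W^2_p$
\begin{equation}\label{estE}
\lambda\|u\|_p+\|D^2u\|_p\le N\|Lu-\lambda u\|_p,
\end{equation}
and for every $f\in L_p$ the equation $Lu-\lambda u=f$ has exactly one
solution in $W^2_p$. If $p\ge d$, then $\gamma_a,\gamma_b,N$ depend only
on $d,p,\delta$.
\end{theorem}

For $p<d$ our $\gamma_a$ depends on $K$. This is immaterial if
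$a\in{\rm VMO}$.

\begin{remark}
By dilation, the condition $[b']_X\le K$ can be replaced with
$[\alpha b'(\alpha\,\cdot)]_X\le K$ for some $\alpha>0$, and this affects
only $\lambda_0$. Hence Theorem 2.1 of \cite{Kr09} holds with \emph{any}
finite $\gamma$ in \eqref{K}. If $\ell_n\to0$, $|z_n-z_k|\ge2$ for
$n\neq k$, and $h\in C_0^\infty(B_1)$ is large, then for $p<d$ neither of
the fields
$$
(-x^2,x^1,0,\dots,0)\log\big(1+(x^1)^2+(x^2)^2\big),\qquad
\sum_n\ell_n^{-1}h\big((x-z_n)/\ell_n\big)
$$
satisfies \eqref{K} with small $\gamma$, while their sum has finite
$[\,\cdot\,]_X$. Through \eqref{rel} one can also add the small Morrey
coefficients of \cite{Kr22} (see Section 3 there).
\end{remark}

Call $\cK\subset L_{1,\loc}(\bR^d;\bR^d)$ an \emph{invariant class} if it
is closed and convex and, along with $b$, contains
$\pm Q^*b(Q\,\cdot+z)$ for all orthogonal $Q$ and all $z\in\bR^d$.
Condition \eqref{K} defines such a class, and so does $[b]_X\le K$.

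\begin{theorem}\label{TC}
Let $\cK$ be an invariant class and $\lambda,N_*\in(0,\infty)$. Suppose
that, for every $b\in\cK$ and $L=\Delta+b\cdot D$, the equation
$Lu-\lambda u=f$ is solvable in $W^2_p$ for all $f\in L_p$ and
\begin{equation}\label{estC}
\|u\|_p+\|D^2u\|_p\le N_*\|Lu-\lambda u\|_p\quad\text{for all }u\in W^2_p.
\end{equation}
Then there is $N=N(d,p,\lambda,N_*)$ such that for all $b\in\cK$

{\rm(i)} $|\cE(b*\psi)|\le N$ on $\bR^d$;

{\rm(ii)} $[b]_{L_p}\le N$ if $p>d$.
\end{theorem}

Thus, for $p>d$, an invariant class admits a uniform $W^2_p$-theory for
some $\lambda$ if and only if $[\,\cdot\,]_{L_p}$ is bounded on it. For
every $p$, assertion (i) shows that the growth $|x|\log|x|$ of local
averages cannot be exceeded in such a class (see the comment after
\eqref{korn}). Both statements concern classes of drifts, not
individual drifts.

\section{Main result for the parabolic case}\label{s3}

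For $T\in[-\infty,\infty)$ set $\bR^{d+1}_T=(T,\infty)\times\bR^d$. As in
\cite{Kr09}, $\cW^2_p(T)$ consists of the functions $u$ with
$u,Du,D^2u\in L_p(\bR^{d+1}_T)$ and locally summable $\partial_tu$.

\begin{assumption}[$\gamma_a$]\label{Ap}
The function $a$ is $\bS_\delta$-valued, and there is $\eps_0>0$ such
that for all $\eps\in(0,\eps_0]$ and $s\in\bR$
$$
\eps^{-2}\int_s^{s+\eps^2}\sup_x\osc\big(a(t,\cdot),B_\eps(x)\big)\,dt
\le\gamma_a .
$$
\end{assumption}

\begin{assumption}[$\gamma_b$]\label{Bp}
We have $b=b'+b''$, where $\int_{B_1}|b'(\cdot,x)|\,dx\in
L_{p',\loc}(\bR)$. For almost every $t$, the field $b'(t,\cdot)$ is
locally summable, $|\cE b'(t,\cdot)|\le K$ in the sense of
distributions, and $b''(t,\cdot)$, $c(t,\cdot)$ satisfy \eqref{rel}.
\end{assumption}

\begin{theorem}\label{TP}
There are constants $\gamma_a,\gamma_b,N>0$, depending only on
$d,p,\delta$, and $\lambda_0>0$, depending also on $\eps_0,K,K_1$, such
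that the following is true under Assumptions \ref{Ap} and \ref{Bp}. If
$\lambda\ge\lambda_0$ and $T\in[-\infty,\infty)$, then for all
$u\in\cW^2_p(T)$
\begin{equation}\label{estP}
\lambda\|u\|_{L_p(\bR^{d+1}_T)}+\|D^2u\|_{L_p(\bR^{d+1}_T)}
\le N\|\partial_tu+Lu-\lambda u\|_{L_p(\bR^{d+1}_T)},
\end{equation}
and for every $f\in L_p(\bR^{d+1}_T)$ the equation
$\partial_tu+Lu-\lambda u=f$ has exactly one solution in $\cW^2_p(T)$.
\end{theorem}

\begin{remark}
Suppose that $c$ is bounded and $b$ has the local summability required
in \cite[Assumption 3.1]{Kr09}. By Lemmas \ref{L1} and \ref{L2} below,
Assumption \ref{Bp} holds with $b'=b*\psi_\alpha$ if
$[\alpha b(t,\alpha\,\cdot)]_X$ is bounded for $p\ge d$, or if
$[\alpha b(t,\alpha\,\cdot)]_{L_{d,\infty}}$ is uniformly small for
$p<d$. So Theorem \ref{TP} contains Theorems 3.1 and 3.2 of \cite{Kr09},
and Assumption 3.4 of that paper is not needed. For $p<d$,
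$p\ne(d+2)/2$, the smallness cannot be dropped, even in $L_d$ (see
Section \ref{s9}).
\end{remark}

\section{Auxiliary results}\label{s4}

Korn's inequality in $W^1_q$ with $q>d$ (see \cite{Re}) and the embedding
theorem give
\begin{equation}\label{korn}
\inf_{r\in\cR}\ \sup_{B_\rho}|b-r|\le N(d)\,\rho\sup_{B_\rho}|\cE b| .
\end{equation}
If $\cE b$ is bounded, the matrices of the best rigid fields for $\rho$
and $2\rho$ therefore differ by a bounded amount. It follows that
$b(x)=O(|x|\log|x|)$ at infinity.

\begin{lemma}\label{L1}
Let $Y$ be one of the spaces $L_q$, $1\le q\le\infty$, or $L_{d,m}$,
$2\le d\le m\le\infty$. Set $b_0=b*\psi$ and $\beta=b-b_0$. Then
$$
|\cE b_0|+|D^2b_0|+\sup_x\|\beta I_{B_1(x)}\|_Y\le N(d,Y)[b]_Y,
$$
and $|D^nb_0|\le N(d,Y,n)[b]_Y$ for $n\geq2$.
\end{lemma}

\begin{proof}
Given $x$, let $r$ be a best rigid field in $B_1(x)$ and
$g=(b-r)I_{B_1(x)}$. In $B_{1/2}(x)$ we have $b_0=r+g*\psi$ and
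$\beta=g-g*\psi$. Since $\cE r=0$ and $D^2r=0$, the estimates follow
after covering unit balls by balls of radius $1/2$.
\end{proof}

\begin{lemma}\label{L2}
{\rm(i)} Let $q>d$, $q\ge p$, and $\sup_x\|\beta\|_{L_q(B_1(x))}\le K$.
Then for every $\eps>0$ and $u\in W^2_p$
$$
\|\beta\cdot Du\|_p\le\eps\|D^2u\|_p+N(d,p,q,K,\eps)\|u\|_p .
$$

{\rm(ii)} Let $p<d\le m\le\infty$, $F\in L_{p^*}$, $DF\in L_p$, and
$\mathsf M(F)=\sup_{x,\rho}\rho^{-1}\|F\|_{L_p(B_\rho(x))}$. Then
\begin{equation}\label{ref}
\|\,|\beta|\,|F|\,\|_p\le N(d,p,m)\|\beta\|_{d,m}
\|DF\|_p^{1-p/m}\,\mathsf M(F)^{p/m}.
\end{equation}
In particular,
$\|\beta\cdot Du\|_p\le N\sup_x\|\beta I_{B_1(x)}\|_{d,\infty}
(\|D^2u\|_p+\|u\|_p)$.
\end{lemma}

\begin{proof}
(i) Use H\"older's inequality and the compactness of the embedding
$W^1_p(B_1(x))\subset L_s(B_1(x))$, $1/s=1/p-1/q$. Then integrate the
$p$th powers in $x$ and interpolate.

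(ii) We follow Hedberg's method \cite{He}. With $\mathbb M$ the maximal
operator, for almost every $x$ and all $\rho>0$,
$$
|F(x)|\le N\rho\,\mathbb M|DF|(x)+N\rho^{1-d/p}\mathsf M(F).
$$
Minimizing in $\rho$ and integrating, we get
$\|F\|_{p^*}\le N\|DF\|_p^{1-p/d}\mathsf M(F)^{p/d}$. Let
$1/n=1/p-1/m$. H\"older's inequality in Lorentz spaces gives
$$
\|\,|\beta|\,|F|\,\|_p\le N\|\beta\|_{d,m}\|F\|_{p^*,n}
\le N\|\beta\|_{d,m}\|F\|_{p^*,p}^{1-d/m}\|F\|_{p^*}^{d/m}.
$$
Together with the Sobolev inequality $\|F\|_{p^*,p}\le N\|DF\|_p$ this
yields \eqref{ref}. The last assertion follows from the case $m=\infty$
by a partition of unity.
\end{proof}

We use the following known fact (Theorem 6.4.1 and Remark 6.3.1 of
\cite{book}). There are $\gamma_a,N,\lambda_0$, depending only on
$d,p,\delta$, such that, if Assumption \ref{Ap} holds with $\eps_0=1$,
$|b|\le1$, $c=0$, and $\lambda\ge\lambda_0$, then
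$\partial_t+L-\lambda$ maps $W^{1,2}_p(\bR^{d+1}_T)$ onto
$L_p(\bR^{d+1}_T)$ and \eqref{estP} holds on $W^{1,2}_p(\bR^{d+1}_T)$.

\begin{lemma}\label{L3}
Let $b_0(t,x)$ be smooth in $x$, with bounded $x$-derivatives of each
order $n\ge2$. Assume that $|\cE b_0|+|D^2b_0|\le K$ and
$|b_0(\cdot,0)|+|Db_0(\cdot,0)|\in L_{p',\loc}(\bR)$. Then the
assertions of Theorem \ref{TP} hold for
$L_0=a^{ij}D_{ij}+b_0\cdot D$, with $\gamma_a$ and $N$ depending only on
$d,p,\delta$, and $\lambda_0=\lambda_0(d,p,\delta,K,\eps_0)$.
\end{lemma}

\begin{proof}
A parabolic dilation allows us to assume that $\eps_0\ge2$ and
$K\le\gamma_a$, where $\gamma_a$ is small. For an integer $k$ let
$\Phi_t(y)$ solve $\dot\Phi=b_0(t,\Phi)$, $\Phi_k(y)=y$. Since
$|(b_0(t,x)-b_0(t,y))\cdot(x-y)|\le K|x-y|^2$, the solution exists for
all $t$ and $\Phi_t$ is a diffeomorphism. For $J=D\Phi_t$ and
$H=D_{ij}\Phi_t$ we have
$$
\dot J=(Db_0)J,\qquad \dot H=(Db_0)H+D^2b_0(Je_i,Je_j).
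$$
The skew part of $Db_0$ does not contribute to the derivatives of
$|J\xi|^2$ and $|H|^2$. Hence for $|t-k|\le1$
$$
|J|\le2,\qquad|J^{-1}|\le2,\qquad|D^2\Phi_t|+|D^2\Phi_t^{-1}|\le N(d)K .
$$

On the strip $\Sigma_k=\{|t-k|<1,\ t>T\}$ put $v(t,y)=u(t,\Phi_t(y))$.
Then
$$
(\partial_tu+L_0u)(t,\Phi_t(y))=\partial_tv+\tilde a^{ij}D_{ij}v
+\tilde b\cdot Dv,
$$
where $\tilde a=J^{-1}a(t,\Phi_t)(J^{-1})^*\in\bS_{\delta/4}$ and
$|\tilde b|\le NK\le1$. Here the chain rule, in both directions, is
justified by mollifying $u$ or $v$, because $\sup_{B_R}|b_0(t,\cdot)|$ is
in $L_{p',\loc}(\bR)$ for every $R$. For $\eps\le1$
$$
\osc(\tilde a(t,\cdot),B_\eps(y))
\le N\osc(a(t,\cdot),B_{2\eps}(\Phi_t(y)))+NK .
$$
Extend the new operator by $\Delta$ outside the strip. It satisfies
Assumption \ref{Ap} with $N\gamma_a$ and $1$ in place of $\gamma_a$ and
$\eps_0$, so the quoted result applies if $\gamma_a$ is small.

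Returning to $u$, we obtain two facts for large $\lambda$. First,
\eqref{estP} holds for functions supported in $\{|t-k|<1\}$. Second,
there is a linear operator $S_k$ solving
$(\partial_t+L_0-\lambda)S_kg=g$ in $\Sigma_k$, with
$\lambda\|S_kg\|+\|D^2S_kg\|\le N\|g\|$ in the norms of $L_p(\Sigma_k)$.

Take $\chi\in C_0^\infty(-1,1)$ such that $\chi_k(t)=\chi(t-k)$ satisfy
$\sum_k\chi_k^2=1$. Apply the first fact to $\chi_ku$, sum the $p$th
powers, and increase $\lambda$ to absorb the terms $\chi_k'u$. This gives
\eqref{estP}. Finally, $Sf=\sum_k\chi_kS_k(\chi_kf)$ satisfies
$$
(\partial_t+L_0-\lambda)Sf=f+\sum_k\chi_k'S_k(\chi_kf).
$$
The last sum has norm at most $N\lambda^{-1}\|f\|$, and solvability
follows by a Neumann series.
\end{proof}

\begin{corollary}\label{C4}
Let $a$ and $b_0$ in Lemma \ref{L3} be independent of $t$. Then for
$\lambda\ge\lambda_0+1$ the operator $L_0-\lambda$ maps
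$\mathcal D=\{u\in W^2_p:b_0\cdot Du\in L_p\}$ one-to-one onto $L_p$, and
\eqref{estE} holds for $L_0$ with $N=N_0(d,p,\delta)$.
\end{corollary}

\begin{proof}
We argue as in \cite{Kr09}. The estimate follows from \eqref{estP}
applied to $e^{-t}u(x)$ with $T=0$ and $\lambda-1$ in place of $\lambda$.
If $v\in\cW^2_p(0)$ solves $\partial_tv+L_0v-(\lambda-1)v=e^{-t}f$, then
so does $e^sv(t+s,x)$ for $s\geq0$. By uniqueness $v=e^{-t}u(x)$, and
then $L_0u-\lambda u=f$.
\end{proof}

\section{Proof of Theorem \protect\ref{TP}}\label{s5}

By \eqref{korn} we have $[b'(t,\cdot)]_{L_\infty}\le NK$. By Lemma
\ref{L1}, $b'=b_0+\beta$, where $|\beta|\le NK$ and $b_0=b'*\psi$
satisfies the conditions of Lemma \ref{L3} with $NK$ in place of $K$.
The operator $P=L-L_0=(\beta+b'')\cdot D-c$ satisfies
$$
\|Pu\|\le2\gamma_b\|D^2u\|+N(d,p,K,K_1,\gamma_b)\|u\|
$$
in the norms of $L_p(\bR^{d+1}_T)$. By Lemma \ref{L3}, the norm of
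$P(\partial_t+L_0-\lambda)^{-1}$ is at most $1/2$ if
$\gamma_b=\gamma_b(d,p,\delta)$ is small and $\lambda$ is large. Both
assertions follow. \qed

\section{A Liouville theorem}\label{s6}

In this section $1<p<d\le m<\infty$ and $a\in\bS_\delta$ is constant. We
begin with a strong maximum principle.

\begin{lemma}\label{SMP}
Let $G$ be open, $d/2<s<d$, and let $b$ be locally in $L_{d,m}$. If
$v\in W^2_{s,\loc}(G)$, $v\ge0$, and $a^{ij}D_{ij}v+b\cdot Dv\le0$ in
$G$, then the set $\{v=0\}$ is open.
\end{lemma}

\begin{proof}
We may take $a$ to be the identity. If the assertion fails, there are
points $x_1$ with $v(x_1)>0$ arbitrarily close to a fixed zero of $v$.
With $\rho=\frac23{\rm dist}(x_1,\{v=0\})$, the function $v$ is positive
in $\bar B_\rho(x_1)$ and vanishes somewhere in $B_{2\rho}(x_1)$. Since
$m<\infty$, after a shift and a dilation we may assume that $x_1=0$,
$\rho=1$, and $\|bI_{B_4}\|_{d,\infty}$ is as small as we wish. By Lemma
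\ref{L2}, $b\cdot D$ is then a small perturbation of the Dirichlet
Laplacian in $W^2_s$, both in $B_4$ and in $G_0=B_4\setminus\bar B_1$.

Let $\Delta h+b\cdot Dh=-I_{B_1}$ in $B_4$, $h=0$ on $\partial B_4$. Then
$h$ is uniformly close to the solution for $b=0$, so $h>0$ in $\bar B_2$.
For small $\eps>0$ the function $z=v-\eps h$ is nonnegative on
$\partial G_0$, and $g:=\Delta z+b\cdot Dz\le0$ in $G_0$. Put
$b_n=bI_{|b|\le n}$ and solve $\Delta z_n+b_n\cdot Dz_n=g$ in $G_0$,
$z_n=z$ on $\partial G_0$. As $W^2_s(G_0)\subset W^1_2(G_0)$, the weak
maximum principle for bounded coefficients \cite[Theorem 8.1]{GT} gives
$z_n\ge0$. Also
$$
(\Delta+b_n\cdot D)(z_n-z)=(b-b_n)\cdot Dz\to0\quad\text{in }L_s(G_0),
$$
so $z_n\to z$ uniformly. Hence $v\ge\eps h>0$ in $B_2\setminus B_1$, a
contradiction.
\end{proof}

Let $\dot W$ be the set of functions $u$ with $Du\in L_{p^*}$ and
$D^2u\in L_p$.

\begin{theorem}\label{TL}
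Let $r\in\cR$, $\beta\in L_{d,m}$, $\mu\ge0$, $u\in\dot W$, and
$\mu u\in L_p$. If $a^{ij}D_{ij}u+(r+\beta)\cdot Du=\mu u$ in $\bR^d$,
then $Du=0$.
\end{theorem}

\begin{proof}
\emph{Step 1. The operator $L_0=a^{ij}D_{ij}+r\cdot D$.} Dilations
preserve $\cR$. Hence, by Corollary \ref{C4}, for all $s\in(1,\infty)$
and \emph{all} $\lambda>0$ the inverse $R_\lambda$ of $L_0-\lambda$ exists
in $L_s$ and
\begin{equation}\label{res}
\lambda\|R_\lambda f\|_s+\|D^2R_\lambda f\|_s\le N(d,s,\delta)\|f\|_s .
\end{equation}

We claim that, if $z\in W^2_{1,\loc}$, $L_0z=\lambda z$, $\lambda\ge0$,
and $Dz\in L_{s_1}+L_{s_2}$ with $s_1,s_2\in(1,\infty)$, then $Dz=0$.
Indeed, the flow of $r$ has the form $Q_ty+\xi_t$ with orthogonal $Q_t$,
and $Z(t,y)=e^{-\lambda t}z(Q_ty+\xi_t)$ solves
$\partial_tZ+(Q_t^*aQ_t)^{ij}D_{ij}Z=0$. So $Dz$ is the convolution of
$DZ(t,\cdot)$ with a Gaussian density whose covariance is at least
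$2\delta t$. Since $DZ(t,\cdot)$ is bounded in $L_{s_1}+L_{s_2}$, the
claim follows as $t\to\infty$. In particular, $R_\lambda$ does not depend
on $s$.

Next, suppose that $\lambda\|w_\lambda\|_p+\|D^2w_\lambda\|_p$ is
bounded. By the Sobolev inequality, along a sequence $\lambda\downarrow0$
the functions $w_\lambda-(w_\lambda)_{B_1}$ converge weakly in
$W^2_{p,\loc}$ to some $w\in\dot W$. The functions $\lambda w_\lambda$
converge in $L_{p,\loc}$ to a constant, which belongs to $L_p$ and is
therefore zero. Take here $w_\lambda=R_\lambda L_0z$, where $z\in\dot W$
and $L_0z\in L_p$. Then $L_0(z-w)=0$, so $Dz=Dw$ by the claim, and
\begin{equation}\label{hom}
\|D^2z\|_p\le N\|L_0z\|_p .
\end{equation}

\emph{Step 2. Approximating $u$.} Choose
$p=p_0\le p_1\le\dots\le p_n=s$ with $p_{i+1}\le p_i^*$ and $d/2<s<d$.
Since $m<\infty$, we can write $\beta=\beta_0+\beta_1$, where $\beta_1$
is bounded and supported in a closed ball $B$, and
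$\|\beta_0\|_{d,\infty}$ is as small as we need. By \eqref{ref} with
$m=\infty$ and \eqref{res}, we may assume that
$\beta_0\cdot DR_\lambda$ has norm at most $1/2$ in each $L_{p_i}$, for
all $\lambda>0$. Set
$$
g=\beta_1\cdot Du,\qquad
w_\lambda=-R_\lambda(1+\beta_0\cdot DR_\lambda)^{-1}g,
$$
so that $(L_0+\beta_0\cdot D-\lambda)w_\lambda=-g$.

If $\mu>0$, then $u\in W^2_p$ and $u=w_\mu$. If $\mu=0$, let $w$ be a
limit as in Step 1. Then $L_0(u-w)=-\beta_0\cdot D(u-w)$, and \eqref{hom}
together with the smallness of $\beta_0$ gives $Du=Dw$.

If $Du\in L_{p_i^*}$, then $g\in L_p\cap L_{p_{i+1}}$. Hence
$w_\lambda\in W^2_{p_{i+1}}$, the norms $\|D^2w_\lambda\|_{p_{i+1}}$ are
bounded, and $Du\in L_{p_{i+1}^*}$. By induction, $w_\lambda\in W^2_s$
and $\|D^2w_\lambda\|_s$ is bounded. Thus $w_\lambda$ is continuous and
tends to zero at infinity. If $\mu=0$, then also $u\in W^2_{s,\loc}$ and
$w_\lambda-(w_\lambda)_{B_1}\to w$ locally uniformly along our sequence.

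\emph{Step 3. The maximum principle.} Let $\mu>0$ and $u\ne0$. After a
change of sign, $u$ has a positive maximum. The set where it is attained
is compact, and it is open by Lemma \ref{SMP} applied to $\max u-u$ in
$\{u>0\}$. This is impossible.

Let $\mu=0$. Outside $B$ we have
$(L_0+\beta_0\cdot D)w_\lambda=\lambda w_\lambda$. The same argument shows
that $|w_\lambda|$ attains its maximum over $\bR^d$ in $B$. So
$w_\lambda$ has a global maximum or a global minimum in $B$. This
property is unaffected by adding constants and passes to the limit.
Hence $u$ attains a global extremum, and it is constant by Lemma
\ref{SMP}.
\end{proof}

\section{Proof of Theorem \protect\ref{TE}}\label{s7}

The next lemma replaces the smallness of the drift. Its constant does
not depend on $r$ or $\lambda$.

\begin{lemma}\label{key}
Let $1<p<d\le m<\infty$ and $K,\eta>0$. There is
$R=R(d,p,m,\delta,K,\eta)\ge1$ such that, if $a\in\bS_\delta$ is
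constant, $r\in\cR$, $\|\beta I_{B_R}\|_{d,m}\le K$, $\lambda>0$,
$u\in W^2_p(B_R)$, and
$$
g=a^{ij}D_{ij}u+(r+\beta)\cdot Du-\lambda u,
$$
then $\|Du\|_{L_p(B_1)}\le\eta E+R\|g\|_{L_1(B_R)}$, where
$$
E=\|D^2u\|_{L_p(B_R)}+\|Du\|_{L_{p^*}(B_R)}+\lambda\|u\|_{L_p(B_R)} .
$$
\end{lemma}

\begin{proof}
Otherwise, for $R=n=1,2,\dots$ we find $a_n,r_n,\beta_n,\lambda_n,u_n$
with
$$
\|Du_n\|_{L_p(B_1)}=1,\qquad E_n\le1/\eta,\qquad
\|g_n\|_{L_1(B_n)}\le1/n .
$$
We pass to subsequences without mention. After rotating the coordinates
for each $n$, we may assume that $r_n=v_n+A_nx$, where $A_n$ acts in the
plane $(x^{2j-1},x^{2j})$, $j\le d/2$, as $\omega_{nj}$ times the
rotation by $\pi/2$. For odd $d$ it annihilates the last axis. For each
$j$, either $\omega_{nj}$ converges or $|\omega_{nj}|\to\infty$. Let
$\mathsf F$ be the sum of the planes of the second kind. Then
$$
r_n(x)=C_n(x-z_n)+A_n'x+v_n',\qquad z_n\in\mathsf F,\quad
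v_n'\in\mathsf F^\perp,
$$
where $C_n$ and $A_n'$ are the parts of $A_n$ acting in $\mathsf F$ and
$\mathsf F^\perp$, and $A_n'$ converges.

If $\lambda_n\to\infty$, then $u_n\to0$ in $L_p(B_1)$, and $Du_n\to0$
there by interpolation, which is false. So $\lambda_n\to\mu<\infty$. Put
$\kappa_n=0$ if $\mu>0$, and $\kappa_n=(u_n)_{B_1}$ if $\mu=0$. Then
$u_n-\kappa_n\to u$ weakly in $W^2_{p,\loc}$, and $Du_n\to Du$ in
$L_{s,\loc}$ for $s<p^*$. We have $u\in\dot W$, $\mu u\in L_p$, and
$\|Du\|_{L_p(B_1)}=1$. As in Step 1 of the proof of Theorem \ref{TL},
$\lambda_nu_n\to\mu u$ in $L_{p,\loc}$. Also $a_n\to a$, and
$\beta_nI_{B_n}\to\beta$ weakly in $L_{d,m}$. Since $1/d+1/p^*<1$, the
products $\beta_n\cdot Du_n$ converge to $\beta\cdot Du$ in the sense of
distributions. Therefore $r_n\cdot Du_n$ is bounded in $L_{1,\loc}$ and
\begin{equation}\label{lim}
-r_n\cdot Du_n\to h:=a^{ij}D_{ij}u+\beta\cdot Du-\mu u
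\end{equation}
in the sense of distributions. We will get a contradiction by showing
that $Du=0$ in $B_1$.

\emph{Case 1: $|z_n|+|v_n'|\to\infty$.} The flow $\Phi^n_t$ of $r_n$
consists of isometries, and
$$
\Phi^n_t(0)=(z_n-e^{tC_n}z_n)+\int_0^te^{sA_n'}v_n'\,ds,
$$
with orthogonal summands. Hence $|\Phi^n_{t}(0)|\to\infty$ for suitable
$t=t(n)\to0$. Indeed, take $t=\pi/|\omega_{nj}|$ if the $j$th component
of $z_n$ is unbounded, and $t=|v_n'|^{-1/2}$ if $v_n'$ is unbounded.
Given $\varrho>0$, let $t_n$ be the first positive time at which
$|\Phi^n_t(0)|=\varrho$. Then $t_n\to0$ and
$$
\|u_n\circ\Phi^n_{t_n}-u_n\|_{L_1(B_1)}
\le t_n\|r_n\cdot Du_n\|_{L_1(B_{\varrho+1})}\to0 .
$$
In the limit, $u\circ\Psi=u$ in $B_1$ for an isometry $\Psi$ with
$|\Psi(0)|=\varrho$. Thus
$\|Du\|_{L_{p^*}(B_1)}=\|Du\|_{L_{p^*}(B_1(\Psi(0)))}$, and the
right-hand side tends to zero as $\varrho\to\infty$.

\emph{Case 2: $z_n$ and $v_n'$ converge.} After shifting the $n$th
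equation by $z_n$, which only translates $u$ and $\beta$, we may assume
that $z_n=0$. Let $\mathfrak t$ be the commutative algebra generating the
rotations of the planes that make up $\mathsf F$. Set
$$
\mathfrak h=\{C\in\mathfrak t:\ Cx\cdot Du=0\text{ a.e.}\},
$$
and let $H$ be the closure of $\exp\mathfrak h$. This is a compact group
of rotations which preserves $u$ and commutes with $\mathfrak t$. Write
$C_n=C_n'+C_n''$ with $C_n'\in\mathfrak h$ and $C_n''\perp\mathfrak h$.

If $\phi\in C_0^\infty$ is $H$-invariant, then
$(C_n'x\cdot Du_n,\phi)=-(u_n,C_n'x\cdot D\phi)=0$. So, by \eqref{lim},
the numbers $(C_n''x\cdot Du_n,\phi)$ are bounded. Suppose that
$|C_n''|\to\infty$, and let $C$ be the limit of $C_n''/|C_n''|$. Then
$Cx\cdot Du$ is $H$-invariant and orthogonal to all $H$-invariant
$\phi$, so it vanishes. This means that $C\in\mathfrak h$, whereas
$C\perp\mathfrak h$ and $|C|=1$. Hence we may assume that
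$C_n''x+A_n'x+v_n'$ converges to some $r\in\cR$.

Now \eqref{lim} gives $(h+r\cdot Du,\phi)=0$ for all $H$-invariant
$\phi$. In other words, the average of $h+r\cdot Du$ over $H$ vanishes.
As $u$ is $H$-invariant, this reads
$$
\bar a^{ij}D_{ij}u+(\bar r+\bar\beta)\cdot Du=\mu u,
$$
where $\bar a\in\bS_\delta$, $\bar r\in\cR$, and $\bar\beta\in L_{d,m}$
are the averages of $Q^*aQ$, $Q^*r(Qx)$, and $Q^*\beta(Qx)$ over
$Q\in H$. By Theorem \ref{TL}, $Du=0$.
\end{proof}

We now prove Theorem \ref{TE}.

\emph{Step 1. Reductions.} Once the theorem is known for $b''=0$ and
$c=0$, the general case follows from \eqref{rel} by a Neumann series, as
in Section \ref{s5}. So, by Lemma \ref{L1}, we may assume that
$L=L_0+\beta\cdot D$, where $L_0$ is as in Corollary \ref{C4} and
\begin{equation}\label{dec}
|\cE b_0|+|D^2b_0|+\sup_x\|\beta I_{B_1(x)}\|_X\le NK .
\end{equation}
If $p\ge d$, Lemma \ref{L2} (i) and Corollary \ref{C4} finish the proof.

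Let $p<d$. By Lemma \ref{L2} (ii), $\beta\cdot D$ is bounded from
$W^2_p$ to $L_p$. The method of continuity, applied to
$L_0+\tau\beta\cdot D$, $0\le\tau\le1$, on $\mathcal D$ with the graph
norm, leaves us to derive \eqref{estE} from \eqref{dec}. Take
$u\in\mathcal D$ and $\lambda\geq1$, and put $f=Lu-\lambda u$. By
Corollary \ref{C4}, for large $\lambda$,
\begin{equation}\label{gard}
\lambda\|u\|_p+\|D^2u\|_p\le N_0\|f\|_p+N_0\|\beta\cdot Du\|_p .
\end{equation}
Below, the constants $N$ depend only on $d,p,m,\delta,K$, and the
constants $N_\eta$ also on $\eta$.

\emph{Step 2. Estimating $Du$ on small balls.} Take $\eta\in(0,1)$, the
number $R$ from Lemma \ref{key} with $NK$ in place of $K$, and
$\rho_0\le(1\wedge\eps_0)/R$. Fix $x_0$, write $\|\cdot\|'$ for the norm
in $L_p(B_2(x_0))$, and set
$$
U=\|D^2u\|'+\|Du\|'+\lambda\|u\|' .
$$
Let $x\in B_1(x_0)$, $\rho\le\rho_0$, and $B=B_{R\rho}(x)$. Put
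$\bar a=(a)_B$, and let $r$ be the rigid field with $r(x)=b_0(x)$ and
$Dr=Db_0(x)-\cE b_0(x)$. Then $|b_0-r|\le NR\rho$ in $B$ and
$(|a-\bar a|^{p'})_B\le N\gamma_a$. Moreover,
$$
\bar a^{ij}D_{ij}u+(r+\beta)\cdot Du-\lambda u
=f+(\bar a-a)^{ij}D_{ij}u+(r-b_0)\cdot Du .
$$
Apply Lemma \ref{key} to $\rho^{d/p-2}u(x+\rho\,\cdot)$. This dilation
preserves $\cR$, the $L_{d,m}$-norm of the drift, and the three terms of
$E$. By the Sobolev inequality in $B_2(x_0)$ we have $E\le NU$. Using
H\"older's inequality on the right-hand side of the equation, we get
$$
\rho^{-1}\|Du\|_{L_p(B_\rho(x))}
\le\big[N\eta+N_\eta(\gamma_a^{1/p'}+\rho_0)\big]U+N_\eta\|f\|' .
$$
Choose $\gamma_a$ and $\rho_0$ so small that
$N_\eta(\gamma_a^{1/p'}+\rho_0)\le\eta$.

\emph{Step 3. Conclusion.} Take $\zeta\in C_0^\infty(B_1)$ with
$0\le\zeta\le1$ and $\zeta=1$ in $B_{1/2}$, and put
$F=\zeta(\cdot-x_0)Du$. A ball of radius $\rho$ that meets $B_1(x_0)$
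lies in a ball of radius $2\rho$ centered in $B_1(x_0)$. Hence, by
Step 2,
$$
\mathsf M(F)\le N\eta U+N_\eta\|f\|'+2\rho_0^{-1}\|Du\|' .
$$
Also $\|DF\|_p\le NU$. From \eqref{ref} and the inequality
$U^{1-p/m}\mathsf M^{p/m}\le\eta^{p/m}(U+\mathsf M/\eta)$ we obtain
$$
\|\beta\cdot Du\|_{L_p(B_{1/2}(x_0))}
\le N\eta^{p/m}U+N_\eta\big(\|f\|'+\rho_0^{-1}\|Du\|'\big).
$$
Integrating the $p$th powers in $x_0$ gives
$$
\|\beta\cdot Du\|_p\le N\eta^{p/m}\big(\lambda\|u\|_p+\|D^2u\|_p\big)
+N_\eta\big(\|f\|_p+\rho_0^{-1}\|Du\|_p\big).
$$
Fix $\eta$ so that $N_0N\eta^{p/m}\le1/2$, and substitute in
\eqref{gard}. Since
$\|Du\|_p\le N\lambda^{-1/2}(\lambda\|u\|_p+\|D^2u\|_p)$, the last term is
absorbed for large $\lambda$. This gives \eqref{estE}. \qed

\section{Proof of Theorem \protect\ref{TC}}\label{s8}

The class $\cK$ is stable under mollification, under averaging over
orthogonal transformations, and under multiplication by $\tau\in[-1,1]$.
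By mollification and Fatou's lemma it suffices to consider smooth $b$.
In this section the constants $N$ depend only on $d,p,\lambda,N_*$,
unless stated otherwise.

We first show that a strong strain is incompatible with the hypotheses.
There are two obstructions, a saddle and a sink. Both reflect the
$L_p$-spectrum of Ornstein--Uhlenbeck operators found in \cite{Me}, but
we argue directly.

\begin{lemma}\label{saddle}
If $d\ge2$, there is $\phi\in C_0^\infty$ such that
$$
\|D^2\phi\|_p>N_*\|\Delta\phi+x^1D_1\phi-x^2D_2\phi\|_p .
$$
\end{lemma}

\begin{proof}
Let $g$ be the convolution of $|s|^{-1/p}$ with the standard Gaussian
density on $\bR$. Since $t^{-1/(2p)}g(s/\sqrt t)$ solves
$2\partial_tw=w_{ss}$, we have $g''+sg'+g/p=0$. Also
$|g|+|g'|\le N(1+|s|)^{-1/p}$. Take a smooth $\chi$ equal to $1$ on
$(-\infty,1]$ and to $0$ on $[2,\infty)$, and set
$g_n(s)=g(s)\chi(n^{-1}\log(1+s^2))$. Then $\|g_n''\|_p$ is bounded away
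from zero, while
$$
\|g_n''+sg_n'+g_n/p\|_p\le Nn^{1/p-1}\to0 .
$$
Next, take a nonzero $\xi\in C_0^\infty(1,2)$, and let
$h_l(x^2,\dots,x^d)$ be the multiple of
$$
(x^2)^{-1/p}\,\xi(l^{-1}\log x^2)\prod_{i\ge3}\xi(x^i/l)
$$
with unit norm in $L_p(\bR^{d-1})$. Then
$\|\Delta h_l-x^2D_2h_l-h_l/p\|_p=O(1/l)$. The function
$\phi=g_n(x^1)h_l$ has the required property if we choose first $n$ and
then $l$ large.
\end{proof}

\begin{lemma}\label{strain}
Let $b\in\cK$ be smooth, $k=|\cE b(0)|>0$, and $|D^2b|\le K_2k^{4/3}$ in
$B_{k^{-1/3}}$. Then $k\le N(d,p,\lambda,N_*,K_2)$.
\end{lemma}

\begin{proof}
Here the constants may depend on $K_2$, and we assume that $k$ is large.
After a rotation, $S=\cE b(0)$ is diagonal.

\emph{Case 1: two eigenvalues of $S$ differ by at least $k/2$.} Say
$S^{11}-S^{22}\ge k/2$. Averaging $Qb(Qx)$ over all diagonal orthogonal
$Q$ gives $h_0\in\cK$ with $h_0(0)=0$ and $Dh_0(0)=S$. Let $P$ exchange
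$x^1$ and $x^2$. A multiple $h\in\cK$ of $(h_0(x)-Ph_0(Px))/2$ satisfies
$$
|h(x)-(k/4)(x^1,-x^2,0,\dots,0)|\le Nk^{4/3}|x|^2
\quad\text{in }B_{k^{-1/3}} .
$$
Substitute $\phi(\sqrt k\,x/2)$, with $\phi$ from Lemma \ref{saddle},
into \eqref{estC} with drift $h$. After rescaling, the nonlinear part of
$h$ and the term with $\lambda$ contribute $O(k^{-1/6})$. For large $k$
this contradicts Lemma \ref{saddle}.

\emph{Case 2: no two eigenvalues differ by $k/2$ or more.} Then
$|{\rm tr}\,S|\ge kd/2$. Average $Q^*b(Qx)$ over the orthogonal group and
multiply by a suitable $\tau\in[-1,1]$. We obtain a field $-DV\in\cK$,
where $V$ is radial, $V(0)=0$, and $|DV-kx/2|\le Nk^{4/3}|x|^2$ in
$B_{k^{-1/3}}$. With $\varrho=k^{-2/5}$ it follows that
$$
k|x|^2/8\le V\le k|x|^2,\qquad|DV|\le k\quad\text{in }B_\varrho .
$$
Let $f$ be the indicator of $B_{k^{-1/2}}$, and solve
$\Delta u-DV\cdot Du-\lambda u=-f$. Then
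$\|u\|_p+\|D^2u\|_p\le Nk^{-d/(2p)}$. Take a radial
$\zeta\in C_0^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ in
$B_{1/2}$, and test the equation with $\phi=\zeta(x/\varrho)e^{-V}$:
$$
\lambda(u,\phi)=(f,\phi)
+\big(u,\operatorname{div}(e^{-V}D[\zeta(\cdot/\varrho)])\big).
$$
The last term is smaller than any negative power of $k$, because
$V\ge k^{1/5}/32$ where $\varrho/2\le|x|\le\varrho$. Hence
$(u,\phi)\ge N^{-1}k^{-d/2}$.

On the other hand, there is an affine $\ell$ with
$\|u-\ell\|_{L_p(B_\varrho)}\le N\varrho^2k^{-d/(2p)}$. Then
$$
|\ell(0)|\le N\varrho^{-d/p}\|\ell\|_{L_p(B_\varrho)}
\le N(k\varrho^2)^{-d/(2p)} .
$$
Since $\phi$ is even, $\|\phi\|_1\le Nk^{-d/2}$, and
$\|\phi\|_{p'}\le Nk^{-d/(2p')}$, we get
$$
|(u,\phi)|\le Nk^{-d/2}\big[(k\varrho^2)^{-d/(2p)}+\varrho^2\big]
=o(k^{-d/2}),
$$
a contradiction.
\end{proof}

We now prove the theorem. Put
$\Pi=\{(x,\rho):0<\rho\le1,\ |x|+4\rho\le4\}$. If $(x,\rho)\in\Pi$ and
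$|y-x|\le2\rho$, then $(y,\rho/2)\in\Pi$.

\emph{Step 1. Proof of {\rm(i)}.} Let $F^*$ be the supremum of
$\rho^3|\cE(b*\psi_\rho)(x)|$ over $\Pi$. It is finite since $b$ is
smooth. Choose $(x,\rho)\in\Pi$ such that $k=|\cE(b*\psi_\rho)(x)|$
satisfies $k\rho^3\ge F^*/2$. Then $|\cE(b*\psi_{\rho/2})|\le16k$ in
$B_{2\rho}(x)$. Recall that $\psi_\rho=\nu_\rho*\psi_{\rho/2}$ and that
for any field $h$
$$
D_{jl}h^i=D_j(\cE h)^{il}+D_l(\cE h)^{ij}-D_i(\cE h)^{jl}.
$$
It follows that $|D^2(b*\psi_\rho)|\le N(d)k/\rho$ in $B_\rho(x)$. Either
$k\rho^3\le1$, or $\rho>k^{-1/3}$ and Lemma \ref{strain} gives $k\le N$.
Hence $F^*\le N$. By translation invariance,
\begin{equation}\label{scales}
|\cE(b*\psi_\rho)|\le N\rho^{-3}\quad\text{on }\bR^d,\qquad0<\rho\le1 .
\end{equation}

\emph{Step 2. High frequencies.} Let $p>d$ and
$$
O(x,\rho)=\rho^{2-d/p}\inf_{r\in\cR}\|b-r\|_{L_p(B_\rho(x))} .
$$
Fix $x$, $\rho\le1$, and $\Lambda\ge1$, and take $\eps\in(0,1/2]$ with
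$\Lambda^2\eps^{1-d/p}\le1$. Put $\tilde b(y)=\rho b(x+\rho y)$ and
$\beta=\tilde b-\tilde b*\psi_\eps$. Let $r\in\cR$ minimize
$M=\|\tilde b-r\|_{L_p(B_2)}$. Then $\|\beta\|_{L_p(B_{3/2})}\le2M$. We
claim that
\begin{equation}\label{high}
\|\beta\|_{L_p(B_1)}\le NM/\Lambda+4\Lambda .
\end{equation}
We may assume that $\tau:=\Lambda/M\le1/2$. Then $\tau\beta$ is a dilated
element of $\cK$, so that
\begin{equation}\label{dil}
\|D^2u\|_p\le N_*\|\Delta u+\tau\beta\cdot Du-\lambda\rho^2u\|_p,
\qquad u\in C_0^\infty .
\end{equation}

We test this with a first-order corrector, as in homogenization. Let
$\Gamma$ be the fundamental solution of $\Delta$. By the mean value
property, $\Gamma_\eps=\Gamma-\Gamma*\psi_\eps$ is supported in $B_\eps$,
and $\|\Gamma_\eps\|_{p'}+\|D\Gamma_\eps\|_{p'}\le N\eps^{1-d/p}$ because
$p>d$. Thus $w=\Gamma_\eps*(\tilde b-r)$ satisfies
$$
\Delta w=\beta,\qquad\tau(|w|+|Dw|)\le N/\Lambda\quad\text{in }B_{3/2}.
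$$
Fix $i$ and $\phi\in C_0^\infty(B_{3/2})$ equal to $y^i$ in $B_1$. For
$u=\phi-\tau w\cdot D\phi$ we have
$$
|\Delta u+\tau\beta\cdot D\phi|+|u|\le N,\qquad|Du-D\phi|\le N/\Lambda .
$$
As $\|\tau\beta\|_{L_p(B_{3/2})}\le2\Lambda$, the right-hand side of
\eqref{dil} is at most $N$. Therefore $\|\Delta u\|_p\le N$ and
$\tau\|\beta^i\|_{L_p(B_1)}\le N$, which proves \eqref{high}.

\emph{Step 3. Proof of {\rm(ii)}.} By \eqref{scales} we have
$|\cE(\tilde b*\psi_\eps)|\le N\eps^{-3}/\rho$. Combining this with
\eqref{korn} and \eqref{high}, we get
$$
O(x,\rho)\le N\Lambda^{-1}O(x,2\rho)+N_\Lambda,
$$
where $N_\Lambda$ also depends on $\Lambda$. Cover $B_{2\rho}(x)$ by
$N(d)$ balls of radius $\rho/4$ centered in it, and compare the best
rigid fields in the doubled balls on their overlaps. Since $\cR$ is
finite dimensional, this gives
$O(x,2\rho)\le N\sup_{|y-x|\le2\rho}O(y,\rho/2)$. Hence the finite number
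$O^*=\sup_\Pi O$ satisfies $O^*\le N\Lambda^{-1}O^*+N_\Lambda$. Taking
$\Lambda$ large, we get $O(0,1)\le N$, and translation invariance yields
(ii). \qed

\section{Two examples}\label{s9}

Let $1<p<d$, let $a$ be the identity, and let $c=0$. Fix a smooth $\chi$
equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

First, Theorem \ref{TE} fails for $m=\infty$. This is a well-known type
of example (cf.\ \cite{KPT}). Take $b=-(d/p')\,x/|x|^2\in L_{d,\infty}$.
Let $u_n$ be the radial function vanishing for $|x|\ge2$ with radial
derivative $s^{1-d/p}\chi_n(s)$, where $\chi_n(s)=\chi(s)(1-\chi(ns))$.
Then $Lu_n=|x|^{1-d/p}\chi_n'(|x|)$. The norms $\|Lu_n\|_p$ and
$\|u_n\|_p$ are bounded, while $\|D^2u_n\|_p^p$ grows like $\log n$. So
\eqref{estE} is false for all $\lambda$ and $N$.

Second, if $p\ne(d+2)/2$, then \eqref{estP} can fail for a drift with
$\sup_t\|b(t,\cdot)\|_d<\infty$. Write $1-(d+2)/(2p)=\sigma\kappa$ with
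$\sigma=\pm1$ and $\kappa>0$, and consider the radial equation
$$
\mathcal AU:=\Delta U-(\sigma/2)\,y\cdot DU+\kappa U=0 .
$$
In the variable $\sigma|y|^2/4$ this is Kummer's equation. The smooth
solution with $U(0)=1$ is strictly decreasing near the origin. Near
infinity there is a strictly decreasing solution asymptotic to
$-|y|^{2\kappa}$ if $\sigma=1$, and to $|y|^{2\kappa-d}e^{-|y|^2/4}$ if
$\sigma=-1$; these asymptotics can be differentiated. Join the two
solutions into a smooth radial $U$ with $DU\ne0$ for $y\ne0$. Then
$h=-(\mathcal AU)DU/|DU|^2$ belongs to $C_0^\infty$. For $\sigma t>0$ set
$$
b(t,x)=|t|^{-1/2}h(x/\sqrt{|t|}),\qquad
u(t,x)=|t|^{\sigma\kappa}U(x/\sqrt{|t|}),
$$
and let $b=0$ for other $t$. For $\sigma t>0$ we have
$\|b(t,\cdot)\|_d=\|h\|_d$, $\partial_tu+Lu=0$, and
$\|D^2u(t,\cdot)\|_p^p={\rm const}/|t|$.

If $\sigma=-1$, substitute $\chi_n(-t)u$ into \eqref{estP} with
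$T=-\infty$. If $\sigma=1$, substitute $\chi(t)\zeta(x)u$ with $T=1/n$,
where $\zeta\in C_0^\infty$ equals $1$ in a ball containing the supports
of $b(t,\cdot)$ for $t\le2$. In both cases the right-hand side stays
bounded as $n\to\infty$, while the $p$th power of the left-hand side
grows like $\log n$. Thus, for $p<d$, Theorem \ref{TE} really uses the
fact that the drift is independent of time. We leave the exponent
$p=(d+2)/2$ undecided.

\begin{thebibliography}{99}

\bibitem{BM} G. Bottaro and M.E. Marina, {\em Problema di Dirichlet per
equazioni ellittiche di tipo variazionale su insiemi non limitati\/},
Boll. Un. Mat. Ital. (4), Vol. 8 (1973), 46--56.

\bibitem{CF} G. Cupini and S. Fornaro, {\em Maximal regularity in
$L^p(\bR^N)$ for a class of elliptic operators with unbounded
coefficients\/}, Differential Integral Equations, Vol. 17 (2004),
259--296.

\bibitem{GMO} P. G\'erard, Y. Meyer, and F. Oru, {\em In\'egalit\'es de
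Sobolev pr\'ecis\'ees\/}, S\'eminaire \'Equations aux D\'eriv\'ees
Partielles 1996--1997, Exp. IV, \'Ecole Polytechnique.

\bibitem{GT} D. Gilbarg and N.S. Trudinger, ``Elliptic partial
differential equations of second order'', 2nd ed., Springer, 1983.

\bibitem{He} L.I. Hedberg, {\em On certain convolution inequalities\/},
Proc. Amer. Math. Soc., Vol. 36 (1972), 505--510.

\bibitem{KPT} H. Kim, T. Phan, and T.-P. Tsai, {\em On linear elliptic
equations with drift terms in critical weak spaces\/}, arXiv:2312.11215.

\bibitem{book} N.V. Krylov, ``Lectures on elliptic and parabolic
equations in Sobolev spaces'', Amer. Math. Soc., Providence, RI, 2008.

\bibitem{Kr09} N.V. Krylov, {\em On linear elliptic and parabolic
equations with growing drift in Sobolev spaces without weights\/}, arXiv
preprint, February 2009.

\bibitem{Kr21} N.V. Krylov, {\em Elliptic equations with VMO $a$,
$b\in L_d$, and $c\in L_{d/2}$\/}, arXiv:2004.01778.

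\bibitem{Kr22} N.V. Krylov, {\em Elliptic equations in Sobolev spaces
with Morrey drift and the zeroth-order coefficients\/},
arXiv:2204.13255.

\bibitem{Me} G. Metafune, {\em $L^p$-spectrum of Ornstein--Uhlenbeck
operators\/}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4), Vol. 30 (2001),
97--124.

\bibitem{MPV} G. Metafune, D. Pallara, and V. Vespri, {\em
$L^p$-estimates for a class of elliptic operators with unbounded
coefficients in $\bR^N$\/}, Houston J. Math., Vol. 31 (2005), 605--620.

\bibitem{MP} G. Metafune, J. Pr\"uss, R. Schnaubelt, and A. Rhandi, {\em
$L^p$-regularity for elliptic operators with unbounded coefficients\/},
Adv. Differential Equations, Vol. 10 (2005), 1131--1164.

\bibitem{PP} G. Palatucci and A. Pisante, {\em Improved Sobolev
embeddings, profile decomposition, and concentration-compactness for
fractional Sobolev spaces\/}, Calc. Var. Partial Differential Equations,
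Vol. 50 (2014), 799--829.

\bibitem{PR} J. Pr\"uss, A. Rhandi, and R. Schnaubelt, {\em The domain of
elliptic operators on $L^p(\bR^d)$ with unbounded drift coefficients\/},
Houston J. Math., Vol. 32 (2006), 563--576.

\bibitem{Re} Yu.G. Reshetnyak, {\em Estimates for certain differential
operators with finite-dimensional kernel\/}, Siberian Math. J., Vol. 11
(1970), 315--326.

\bibitem{Sa} M.V. Safonov, {\em Non-divergence elliptic equations of
second order with unbounded drift\/}, Amer. Math. Soc. Transl. Ser. 2,
Vol. 229 (2010), 211--232.

\bibitem{Si} L. Simon, {\em Schauder estimates by scaling\/}, Calc. Var.
Partial Differential Equations, Vol. 5 (1997), 391--407.

\end{thebibliography}
\end{document}
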